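\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\BL}{d_{\mathsf{BL}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Uniform Guarantees for Learning Gaussian Mixtures\\ by Wasserstein-Fisher-Rao Gradient Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gradient descent in the Wasserstein-Fisher-Rao geometry is a grid-free method for computing the nonparametric maximum likelihood estimator (NPMLE) of a Gaussian mixture. It is known to converge for each fixed data set and each fully supported initialization, but this gives no control over the number of iterations or particles. We prove guarantees that are uniform over the data. In every dimension, the likelihood gap after $n$ steps of size $\eta$ from a Gaussian initialization is at most $C(\eta n)^{-\alpha}$, where $C$ and $\alpha>0$ depend only on the sample size, the dimension and the radius of the data. No uniqueness, separation or nondegeneracy is assumed, and the bound extends to finitely many particles. In dimension one, we show that the algorithm converges to a global minimizer for every compactly supported data distribution. As a consequence, the numbers of iterations and particles needed for a given accuracy are bounded independently of the sample size. Finally, for any fixed data set, finitely many particles suffice to converge to an exact NPMLE. The constants in these results are not explicit.
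\end{abstract}

\section{Introduction}

Mixture models are a standard description of heterogeneous data, and maximum likelihood is the usual way to fit them. In practice the likelihood is optimized by local updates of finitely many components, for a number of iterations that is chosen in advance. This paper asks whether such a budget can be guaranteed to suffice, whatever the data turn out to be.

Let $X_1,\ldots,X_N\in\R^d$ be observations and let $\phi(x)=(2\pi)^{-d/2}e^{-|x|^2/2}$. The nonparametric maximum likelihood estimator (NPMLE) of \citet{KW} is any minimizer of
\begin{equation}\label{eq:NPMLE}
\ell_N(\rho)=-\frac1N\sum_{i=1}^N\log\big[(\rho*\phi)(X_i)\big],\qquad \rho\in\cP(\R^d).
\end{equation}
\citet{YWR} proposed to compute it by gradient descent in the Wasserstein-Fisher-Rao (WFR) geometry, which alternately reweights and moves the mass of $\rho$. Their main result (Theorem~2 there) is conditional, like that of \citet{CB} for neural networks: if the initialization has full support and the iterates converge, then the limit is an NPMLE. They also conjectured that a large enough finite number of particles should suffice.

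The strongest subsequent result that we know is due to \citet{Wang}. They prove that, for each fixed data set, the iterates always converge. Their proof transfers the \L ojasiewicz inequality of an analytic function of $O(Nd)$ variables to the trajectory. They also show that particles initialized by resampling the data can converge to a suboptimal limit, however many particles are used. Their convergence theorem gives no bound on the running time, and the constants in its proof depend on the data in an uncontrolled way. It also requires a finite data set, and yields optimality only from a fully supported initialization.

Quantitative guarantees are available for other dynamics. When mass is only reweighted, convexity gives an explicit gap of order $(\log t)/t$ at time $t$ \citep{ChizatRates,GM}. Transport breaks that argument, since it can empty a region which is needed later. The global guarantee of \citet{ChizatSparse} for conic particle descent assumes a unique nondegenerate minimizer and a transport step that is small relative to the reweighting step. \citet{DGM} obtain global convergence by adding a mechanism that creates new particles.

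In this work we study the unmodified iteration, with equal constant step sizes, and prove three results.
\begin{itemize}
\item In every dimension, the likelihood gap decays at a polynomial rate that is uniform over all data sets of size $N$ in a given ball (Theorem~\ref{thm:rate}). There is a corresponding bound for finitely many particles (Corollary~\ref{cor:particles}).
\item In dimension one, convergence to a global minimizer holds for every compactly supported data distribution. The required numbers of iterations and particles are bounded independently of $N$ (Theorem~\ref{thm:line}).
\item For each fixed data set, sufficiently many particles drawn from a fully supported distribution converge to an exact NPMLE (Theorem~\ref{thm:exact}). Thus the conjecture of \citet{YWR} becomes true once the initialization is changed.
\end{itemize}

\section{Nonparametric maximum likelihood for a general data distribution}

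Fix $R>0$, and let $\nu$ be a probability measure on the ball $B_R=\{|x|\le R\}$. Write $f_\rho=\rho*\phi$ and define
\[
\ell_\nu(\rho)=-\int\log f_\rho\ud\nu,\qquad
\ell_\nu^\star=\inf_{\rho\in\cP(\R^d)}\ell_\nu(\rho),\qquad
D_\rho(x)=\int\frac{\phi(X-x)}{f_\rho(X)}\,\nu(\mathrm{d}X).
\]
The empirical measure $\nu_N=N^{-1}\sum_i\delta_{X_i}$ gives \eqref{eq:NPMLE}. The function $-D_\rho$ is the first variation of $\ell_\nu$ at $\rho$, and $\int D_\rho\ud\rho=1$.

Projection onto $B_R$ brings a point closer to every $X\in B_R$. Hence $\ell_\nu^\star$ is attained in the compact set $\cP(B_R)$, and $D_\rho$ attains its maximum in $B_R$. Since $\log s\le s-1$, we have $\ell_\nu(\rho)-\ell_\nu(\rho')\le\int D_\rho\ud\rho'-1$ for every $\rho'$. This gives the classical bound \citep{Lindsay83}
\begin{equation}\label{eq:gap}
\ell_\nu(\rho)-\ell_\nu^\star\le\max_{x\in B_R}D_\rho(x)-1 .
\end{equation}
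The norm of the WFR gradient at $\rho$ is
\[
G(\rho)=\Big(\int\big[(D_\rho-1)^2+|\nabla D_\rho|^2\big]\ud\rho\Big)^{1/2}.
\]
It involves $D_\rho$ only on the support of $\rho$, so it can vanish when the gap in \eqref{eq:gap} is positive.

\paragraph{Notation.}
We write $\cP(E)$ for the probability measures on $E$, $B(x,r)$ for the closed Euclidean ball, $B_r=B(0,r)$, and $T_\#\rho$ for the pushforward of $\rho$ by $T$. The bounded-Lipschitz distance $\BL(\rho,\rho')$ is the supremum of $\int h\ud(\rho-\rho')$ over $1$-Lipschitz functions with $|h|\le1$. It is complete and metrizes weak convergence. We set $\|h\|_\nu=\sup_{\supp(\nu)}|h|$.

\section{Wasserstein-Fisher-Rao gradient descent}

Given $\rho_0$ and a step size $\eta>0$, WFR gradient descent is the iteration
\begin{equation}\label{eq:WFR}
\widetilde\rho_n=\big[1+\eta(D_{\rho_n}-1)\big]\rho_n,\qquad
\rho_{n+1}=\big(\mathrm{id}+\eta\nabla D_{\widetilde\rho_n}\big)_\#\widetilde\rho_n .
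\end{equation}
Applying the two updates in the opposite order shifts the sequence by half a step. If $\rho_0$ has $m$ atoms, then \eqref{eq:WFR} is a system of $m$ weighted particles. We write
\[
\Delta_n=\ell_\nu(\rho_n)-\ell_\nu^\star
\]
for the likelihood gap. The step-size thresholds below do not depend on $\nu$, and we have not tried to optimize them.

\subsection{A rate that is uniform over the data}

A quantitative theorem needs a quantitative version of full support.

\begin{definition}[Spread initialization]
Let $\kappa\ge1$ and $\Lambda\in[1,\infty]$. A measure $\rho\in\cP(\R^d)$ is $(\kappa,\Lambda)$-spread if
\[
\rho\big(B(x,e^{-s})\big)\ge e^{-\kappa s}\qquad\text{for all real }1\le s\le\Lambda\text{ and all }|x|^2\le s .
\]
\end{definition}

The standard Gaussian is $(\kappa_d,\infty)$-spread for a constant $\kappa_d$. Finite values of $\Lambda$ allow discrete measures.

\begin{theorem}[Uniform polynomial rate]\label{thm:rate}
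Fix $N,d,R,\kappa$. There exist $\eta_0>0$, depending only on $(d,R,\kappa)$, and $C,\alpha>0$, depending only on $(N,d,R,\kappa)$, with the following property. For all $X_1,\ldots,X_N\in B_R$, every $(\kappa,\Lambda)$-spread $\rho_0$, every $0<\eta\le\eta_0$ and every $n\ge1$,
\[
\ell_N(\rho_n)-\min\ell_N\le C\big[(\eta n)^{-\alpha}+\Lambda^{-\alpha}\big].
\]
\end{theorem}

\begin{corollary}[Finitely many particles]\label{cor:particles}
Let $\rho_0$ be the empirical measure of $m\ge2$ independent $\mathcal N(0,I_d)$ points. There exist $\eta_0$, depending only on $(d,R)$, and $C,\alpha>0$, depending only on $(N,d,R)$, such that with probability at least $1-Ce^{-\sqrt m/16}$,
\[
\ell_N(\rho_n)-\min\ell_N\le C\big[(\eta n)^{-\alpha}+(\log m)^{-\alpha}\big]
\]
simultaneously for all $X_1,\ldots,X_N\in B_R$, all $0<\eta\le\eta_0$ and all $n\ge1$.
\end{corollary}

The proofs are in Appendix~\ref{sec:proof-rate}. The bound covers data sets whose NPMLE is degenerate or not unique, and data sets arbitrarily close to those. Theorem~\ref{thm:rate} does not follow from a \L ojasiewicz inequality for each data set. Such an inequality describes the trajectory only once it is near its limit, and gives no uniform bound on the time spent near suboptimal stationary points.

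\begin{remark}\label{rem:sharp}
Full support alone gives no uniform bound. Moreover, the rate cannot be faster than polynomial: there is a data set with $N=2$ for which $\Delta_n\ge c(1+\eta n)^{-2}$. Both claims are verified in Appendix~\ref{sec:proof-remark}.
\end{remark}

\subsection{Guarantees that do not depend on the sample size}

The constants in Theorem~\ref{thm:rate} depend on $N$. To exclude a running time that diverges with $N$, one must understand the limit $N=\infty$, where the loss depends on infinitely many moments of $\rho$. We can do this on the line.

\begin{theorem}[Arbitrary data distributions]\label{thm:line}
Let $d=1$, $R>0$, and let $\pi\in\cP(\R)$ have full support. There exists $\eta_0>0$, depending only on $(R,\pi)$, such that the following hold for each fixed $0<\eta\le\eta_0$.
\begin{enumerate}
\item (Global convergence) For every $\nu\in\cP([-R,R])$, the iterates started at $\rho_0=\pi$ converge weakly to a minimizer of $\ell_\nu$. Moreover $\Delta_n=O(n^{-1-\delta})$ for some $\delta>0$, where $\delta$ and the implied constant may depend on $\nu$.
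\item (Uniformity) For every $\eps>0$ there are an integer $n_\eps$ and a weak neighborhood $U_\eps$ of $\pi$ such that
\[
\Delta_n\le\eps\qquad\text{for all }n\ge n_\eps,\quad \rho_0\in U_\eps,\quad \nu\in\cP([-R,R]).
\]
\end{enumerate}
\end{theorem}

The empirical measure of $m$ independent draws from $\pi$ lies in $U_\eps$ with probability tending to one as $m\to\infty$. Therefore a single number of particles and a single number of iterations achieve accuracy $\eps$ for all data sets in $[-R,R]$, of all sizes. The proof is in Appendix~\ref{sec:proof-line}.

\subsection{Exact convergence with finitely many particles}

For a fixed problem, the error due to finitely many particles eventually vanishes altogether.

\begin{theorem}[Exact convergence]\label{thm:exact}
Let $\nu\in\cP(B_R)$, and suppose that $\nu=\nu_N$ or that $d=1$. Let $\pi\in\cP(\R^d)$ have full support, and fix $0<\eta\le\eta_0(d,R,\pi)$. There is a weak neighborhood $U$ of $\pi$ such that, from every $\rho_0\in U$, the iterates converge weakly to a minimizer of $\ell_\nu$. In particular, if $\rho_0$ is the empirical measure of the first $m$ terms of an i.i.d.\ sequence with law $\pi$, then almost surely this holds for all sufficiently large $m$.
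\end{theorem}

The proof is also in Appendix~\ref{sec:proof-line}.

\subsection{Key ideas}

Suppose that the gap is at least $\eps$ at time $t=\eta n$. By \eqref{eq:gap}, there is a small ball on which $D_{\rho_n}-1$ is at least of order $\eps$. This ball has mass at least $e^{-Ct}$, and its mass grows exponentially as long as $D_{\rho_n}$ does not change much. The trajectory must therefore travel a distance of order $\eps$ in every time window $[t,Ct/\eps]$. This is a quantitative form of the escape arguments of \citet{CB} and \citet{YWR}.

A uniform bound on the length of the trajectory would allow $O(1/\eps)$ such windows, and hence an exponential running time. We show that there are only $O(1)$ of them. Indeed, each window forces a certain one-variable function, which measures the smallest slope of the loss on a level set, to drop by a factor of order $1/\eps$. This function is subanalytic jointly in its argument and the data. It is therefore comparable to a power function on each of boundedly many intervals, and cannot drop in this way many times.

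Both theorems on uniformity use a reduction to measures with boundedly many atoms. For finite data we use the Carath\'eodory reduction of \citet{Wang}. For general $\nu$ no exact reduction is available. On the line we use Gaussian quadrature instead, and show that its error is bounded by $G(\rho)^2$ with a number of nodes that does not depend on $\nu$.

\section{Discussion}

We have shown that the cost of WFR gradient descent can be bounded before the data are seen. The strongest statement one could hope for is an explicit polynomial rate that is independent of $N$ in every dimension, and we have neither proved nor disproved it. The constants in Theorem~\ref{thm:rate} come from subanalytic geometry and are not explicit. The number of particles required by Corollary~\ref{cor:particles} is exponential in a power of the inverse accuracy. The bound $n_\eps$ in Theorem~\ref{thm:line} is obtained by compactness.

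The second part of Theorem~\ref{thm:line} would follow in any dimension from the convergence $\Delta_n\to0$ for every $\nu\in\cP(B_R)$. The obstacle for $d\ge2$ is that $D_\rho-1$ and its gradient can vanish along a curve or a surface, so that the gradient no longer controls the error of a quadrature with boundedly many nodes.

\appendix

\section{Preliminaries}\label{sec:prelim}

Fix $d$, $R$ and $L>0$. Throughout the appendices, $\nu\in\cP(B_R)$, $\ell=\ell_\nu$, and the initialization lies in the sublevel set
\[
\cS=\{\rho:\ell(\rho)\le L\}.
\]
Unless stated otherwise, the positive constants $c,C$ depend only on $(d,R,L)$ and may change from line to line. Since $\phi\le1$, we have $\ell\ge0$.

\begin{lemma}\label{lem:bounds}
There is $c_0>0$ such that $f_\rho\ge2c_0$ on $B_R$ for all $\rho\in\cS$. If $f_\rho,f_{\rho'}\ge c_0$ on $\supp(\nu)$, then
\begin{gather}
|\nabla^jD_\rho(x)|\le C_je^{-|x|^2/4}\qquad(j\ge0),\label{eq:decay}\\
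|\ell(\rho)-\ell(\rho')|+\|D_\rho-D_{\rho'}\|_\infty+\|\nabla D_\rho-\nabla D_{\rho'}\|_\infty\le C\|f_\rho-f_{\rho'}\|_\nu,\label{eq:lip}\\
\ell(\rho')\le\ell(\rho)-\int D_\rho\ud(\rho'-\rho)+C\|f_\rho-f_{\rho'}\|_\nu^2.\label{eq:taylor}
\end{gather}
Also $\|f_\rho-f_{\rho'}\|_\infty\le\BL(\rho,\rho')$ for all $\rho,\rho'$.
\end{lemma}

\begin{proof}
If $\rho\in\cS$, then some $X_0\in B_R$ has $f_\rho(X_0)\ge e^{-L}$. Choose $r$ such that $\phi\le e^{-L}/2$ outside $B_r$. Then $\rho(B(X_0,r))\ge e^{-L}/2$, so $f_\rho\ge\frac12e^{-L}\min_{B_{r+2R}}\phi$ on $B_R$. Differentiation under the integral gives \eqref{eq:decay}. The bounds \eqref{eq:lip} and \eqref{eq:taylor} follow from Taylor's theorem for $1/s$ and $\log s$ on $[c_0,1]$. The last claim holds because $\phi$ is $1$-Lipschitz and bounded by $1$.
\end{proof}

For $\tau\ge0$, let $\widetilde\rho^{\,\tau}$ and $\rho^\tau$ be the results of the first update and of both updates in \eqref{eq:WFR}, started at $\rho$ with step size $\tau$. The next lemma is a version of the descent estimates in \citet{YWR} and \citet{Wang}.

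\begin{lemma}[One step]\label{lem:step}
There is $\eta_0\in(0,1/2]$, depending only on $(d,R,L)$, such that for $\rho\in\cS$ and $0\le\tau\le\eta_0$,
\begin{gather*}
\ell(\rho^\tau)\le\ell(\rho)-\tfrac\tau2G(\rho)^2,\qquad G(\rho^\tau)\le CG(\rho),\\
\BL(\widetilde\rho^{\,\tau},\rho)+\BL(\rho^\tau,\rho)\le C\tau G(\rho),\qquad
\eta_0\sup_x\|\nabla^2D_{\widetilde\rho^{\,\tau}}(x)\|_{\mathrm{op}}\le\tfrac12 .
\end{gather*}
\end{lemma}

\begin{proof}
Put $u=D_\rho-1$ and $G=G(\rho)\le C$. For small $\eta_0$ we have $1/2\le1+\tau u\le2$. Thus $\widetilde\rho^{\,\tau}$ is a probability measure, its mixture density is at least $c_0$ on $B_R$, and $\BL(\widetilde\rho^{\,\tau},\rho)\le\tau G$. The Hessian bound follows from \eqref{eq:decay}.

Let $w=\nabla D_{\widetilde\rho^{\,\tau}}$. By \eqref{eq:lip}, $\|w-\nabla u\|_\infty\le C\tau G$, and so $\|w\|_{L^2(\rho)}\le CG$. For any test function $h$,
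\[
\int h\ud\rho^\tau=\int h\big(x+\tau w(x)\big)\big(1+\tau u(x)\big)\,\rho(\mathrm{d}x).
\]
This gives $\BL(\rho^\tau,\rho)\le C\tau G$. In particular $f_{\rho^\tau}\ge c_0$ on $B_R$ for small $\eta_0$. Taking $h=u$ and expanding to second order, we get
\[
\int u\ud(\rho^\tau-\rho)=\tau\int u^2\ud\rho+\tau\int\langle\nabla u,w\rangle(1+\tau u)\ud\rho+O(\tau^2G^2)=\tau G^2+O(\tau^2G^2).
\]
Together with \eqref{eq:taylor}, this proves the descent inequality for small $\eta_0$. Finally, at $y=x+\tau w(x)$, the bounds \eqref{eq:decay} and \eqref{eq:lip} give
\[
|D_{\rho^\tau}(y)-1|+|\nabla D_{\rho^\tau}(y)|\le|u(x)|+|\nabla u(x)|+C\tau\big(G+|w(x)|\big).
\]
Squaring and integrating against $\widetilde\rho^{\,\tau}\le2\rho$ yields $G(\rho^\tau)\le CG$.
\end{proof}

From now on $0<\eta\le\eta_0$ and $G_n=G(\rho_n)$. By Lemma~\ref{lem:step}, all iterates lie in $\cS$ and $\Delta_n$ is nonincreasing.

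\begin{lemma}[Continuity]\label{lem:cont}
For fixed $n$ and $\eta$, the measure $\rho_n$ and the numbers $G_n,\Delta_n$ are continuous functions of $(\nu,\rho_0)$ on $\{\ell_\nu(\rho_0)\le L\}$, for the weak topologies.
\end{lemma}

\begin{proof}
Suppose that $\nu^j\to\nu$ and $\rho^j\to\rho$ weakly, with $f_{\rho^j}\ge c_0$ on $B_R$. Then $f_{\rho^j}\to f_\rho$ uniformly. Hence the losses converge, and the functions $D$ and $\nabla D$ converge pointwise. By \eqref{eq:decay}, they converge uniformly. It follows that $G$ converges and that each of the two updates preserves weak convergence. We conclude by induction on $n$. The map $\nu\mapsto\ell_\nu^\star$ is continuous because the functions $\log f_\rho$, $\rho\in\cP(B_R)$, are uniformly bounded and uniformly Lipschitz on $B_R$.
\end{proof}

\section{Escape from suboptimal regions}\label{sec:escape}

Let $T_n=\mathrm{id}+\eta\nabla D_{\widetilde\rho_n}$. By the Hessian bound in Lemma~\ref{lem:step}, $T_n$ is a perturbation of the identity by a contraction, and hence a homeomorphism of $\R^d$.

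\begin{lemma}[Mass of small balls]\label{lem:mass}
For every $x\in\R^d$ and $n\ge0$ there is $x_0$ with $|x_0|^2\le|x|^2+C\eta n$ such that
\[
\rho_n\big(B(x,r)\big)\ge e^{-2\eta n}\rho_0\big(B(x_0,re^{-C\eta n})\big)\qquad\text{for all }r>0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:decay}, each $T_l$ is $(1+C\eta)$-Lipschitz and satisfies $|T_l(y)|^2\ge|y|^2-C\eta$. Let $x_0$ be the preimage of $x$ under $T=T_{n-1}\circ\cdots\circ T_0$. Then $|x_0|^2\le|x|^2+C\eta n$, and $T$ maps $B(x_0,re^{-C\eta n})$ into $B(x,r)$. Each reweighting factor is at least $1-\eta\ge e^{-2\eta}$, so $\rho_n\ge e^{-2\eta n}T_\#\rho_0$.
\end{proof}

\begin{lemma}[Escape]\label{lem:escape}
There is $c_1\in(0,1]$ with the following property. Let $0<\eps\le1$ and $\Delta_n\ge\eps$. Then there is $x\in B_R$ such that, for every $n'>n$,
\[
\sum_{l=n}^{n'-1}\eta G_l\le c_1\eps\qquad\Longrightarrow\qquad\rho_n\big(B(x,c_1\eps)\big)\le e^{-\eps\eta(n'-n)/4}.
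\]
\end{lemma}

\begin{proof}
By \eqref{eq:gap}, choose $x\in B_R$ with $D_{\rho_n}(x)\ge1+\eps$. Put $A_n=B(x,c_1\eps)$ and $A_{l+1}=T_l(A_l)$. On $A_n$ we have $D_{\rho_n}\ge1+\eps-Cc_1\eps$.

The map $T_l$ is a gradient ascent step for $D_{\widetilde\rho_l}$, so the Hessian bound gives $D_{\widetilde\rho_l}(T_l(y))\ge D_{\widetilde\rho_l}(y)$. By \eqref{eq:lip} and Lemma~\ref{lem:step}, both $D_{\rho_l}$ and $D_{\rho_{l+1}}$ are uniformly within $C\eta G_l$ of $D_{\widetilde\rho_l}$. Therefore
\[
\inf_{A_{l+1}}D_{\rho_{l+1}}\ge\inf_{A_l}D_{\rho_l}-C\eta G_l .
\]
If $c_1$ is small, the hypothesis implies that $D_{\rho_l}\ge1+\eps/2$ on $A_l$ for $n\le l<n'$. For these $l$,
\[
\rho_{l+1}(A_{l+1})=\widetilde\rho_l(A_l)\ge(1+\eta\eps/2)\rho_l(A_l)\ge e^{\eta\eps/4}\rho_l(A_l).
\]
The claim follows from $\rho_{n'}(A_{n'})\le1$.
\end{proof}

\begin{lemma}[Movement in each window]\label{lem:window}
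Let $\rho_0$ be $(\kappa,\Lambda)$-spread. There is $C_1\ge2$, depending only on $(d,R,L,\kappa)$, such that the following holds. If $0<\eps\le1$, $\Delta_n\ge\eps$, $1/\eps\le\eta n\le\Lambda/C_1$ and $K=\lceil C_1/\eps\rceil$, then
\[
\sum_{l=n}^{Kn-1}\eta G_l>c_1\eps .
\]
\end{lemma}

\begin{proof}
Put $t=\eta n$, so that $t\ge1$ and $t\ge\log(1/\eps)$. Take $x$ from Lemma~\ref{lem:escape} and $x_0$ from Lemma~\ref{lem:mass}. For a large enough constant $C_2\ge1$, the number $s=C_2t$ satisfies $|x_0|^2\le s$ and $c_1\eps e^{-Ct}\ge e^{-s}$. Choose $C_1>1+4(2+\kappa C_2)$. Then $s\le\Lambda$, and Lemma~\ref{lem:mass} gives
\[
\rho_n\big(B(x,c_1\eps)\big)\ge e^{-(2+\kappa C_2)t}>e^{-\eps(K-1)t/4}.
\]
Now apply Lemma~\ref{lem:escape} with $n'=Kn$.
\end{proof}

\section{Reduction to finitely many atoms}\label{sec:reduction}

We consider two cases:
\[
\text{(F)}\ \ \nu=\nu_N\text{ and }d\text{ is arbitrary};\qquad\qquad
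\text{(U)}\ \ d=1\text{ and }\nu\in\cP(B_R)\text{ is arbitrary}.
\]
The truncation in Step~1 below, Step~2, and the use of square roots of the weights as coordinates are taken from \citet{Wang}. In Step~3, the count of zeros by Jensen's formula follows \citet{PW}. The use of Gaussian quadrature for mixing distributions goes back to \citet{Lindsay89}.

\begin{prop}[Compression]\label{prop:compress}
There are constants $A_0,C$ and an integer $k\ge2$ such that, for every $\rho\in\cS$, some probability measure $\mu$ with at most $k$ atoms, all in $B_{A_0}$, satisfies
\begin{equation}\label{eq:compress}
|\ell(\mu)-\ell(\rho)|\le CG(\rho)^2,\qquad G(\mu)\le CG(\rho).
\end{equation}
In case (F) one can take $k=N+2$. In case (U), $k$ depends only on $(R,L)$.
\end{prop}

\begin{proof}
Write $G=G(\rho)$, $u=D_\rho-1$ and $e=u^2+|\nabla u|^2$. If $G$ is at least a fixed positive constant, then $\mu=\delta_0$ works, since $\ell(\rho)$, $\ell(\delta_0)$ and $G(\delta_0)$ are bounded. We may thus assume that $G$ is as small as we wish. By \eqref{eq:lip}, it then suffices to find $\mu$ with
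\begin{equation}\label{eq:suffices}
\|f_\mu-f_\rho\|_\nu\le CG^2,\qquad\int e\ud\mu\le CG^2 .
\end{equation}

\paragraph{Step 1: truncation.}
By \eqref{eq:decay}, choose $A_0\ge1$ such that $u(x)\le-1/2$ for $|x|\ge A_0$. Then $\rho(B_{A_0}^{\mathrm c})\le4G^2\le1/2$. Let $\rho'$ be $\rho$ conditioned on $B_{A_0}$. It satisfies
\[
\|f_{\rho'}-f_\rho\|_\infty\le8G^2,\qquad\int e\ud\rho'\le2G^2 .
\]

\paragraph{Step 2: case (F).}
Apply Carath\'eodory's theorem to the continuous map
\[
x\mapsto\big(\phi(X_1-x),\ldots,\phi(X_N-x),e(x)\big)
\]
from $B_{A_0}$ to $\R^{N+1}$. It gives a probability measure $\mu$ with at most $N+2$ atoms under which this map has the same mean as under $\rho'$. This proves \eqref{eq:suffices}.

\paragraph{Step 3: case (U).}
The function $u$ extends to an entire function that is real on $\R$. It satisfies $|u(z)|\le C$ for $|z|\le7A_0$, and $|u(A_0)|\ge1/2$. Jensen's formula on the disc of radius $6A_0$ about $A_0$ bounds the number of zeros of $u$ in $\{|z|\le2A_0\}$ by a constant $k\ge2$. Let $P$ be the real monic polynomial with these zeros, counted with multiplicity. Let $q\le k$ be its degree, and write $u=PH$.

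On $\{|z|=3A_0\}$ we have $|P|\ge1$. By the maximum principle, $|H|\le C$ inside this circle. Also $|H(A_0)|\ge\frac12(3A_0)^{-k}$, and $H$ has no zeros in $\{|z|<2A_0\}$. Harnack's inequality for the positive harmonic function $\log(2C/|H|)$ on this disc gives $|H|\ge c$ on $[-A_0,A_0]$. Consequently, the monic polynomial $x^{k-q}P(x)$, of degree $k$, satisfies
\begin{equation}\label{eq:monic}
\int\big(x^{k-q}P(x)\big)^2\,\rho'(\mathrm{d}x)\le C\int u^2\ud\rho'\le CG^2 .
\end{equation}

If $\rho'$ is supported on at most $k$ points, take $\mu=\rho'$. Otherwise, let $p_k$ be the monic orthogonal polynomial of degree $k$ for $\rho'$, and let $\mu$ be the $k$-point Gaussian quadrature of $\rho'$. This is a probability measure on the zeros of $p_k$, which lie in $[-A_0,A_0]$, and it has the same moments as $\rho'$ up to order $2k-1$ \citep[Chapter~III]{Szego}. For smooth $h$, Hermite interpolation of $h$ and $h'$ at these zeros gives
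\[
\Big|\int h\ud(\rho'-\mu)\Big|\le\frac{\sup_{[-A_0,A_0]}|h^{(2k)}|}{(2k)!}\int p_k^2\ud\rho' .
\]
Since $p_k$ minimizes the $L^2(\rho')$ norm among monic polynomials of degree $k$, the last integral is at most $CG^2$ by \eqref{eq:monic}. Taking $h=\phi(X-\cdot)$ and $h=e$, whose derivatives are bounded by \eqref{eq:decay}, proves \eqref{eq:suffices}.
\end{proof}

We absorb the error in \eqref{eq:compress} into two extra variables. For a constant $A\ge A_0$, let
\[
\Theta=\mathbb S^{k-1}\times B_A^k\times[-A,A]^2 .
\]
For $\theta=(a,x,z)\in\R^k\times(\R^d)^k\times\R^2$ with $a\ne0$, define
\[
F(\theta)=-\int\log\Big[\sum_{j=1}^ka_j^2\phi(X-x_j)\Big]\nu(\mathrm{d}X)+|a|^2-1+z_1^2-z_2^2 .
\]
Since $\nu$ has compact support, $F$ is real analytic near $\Theta$. In case (F) it is jointly analytic in $\theta$ and the data. Below, $\nabla F$ is the Euclidean gradient in $\theta$.

\begin{lemma}\label{lem:model}
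If $A$ is a large enough constant, then for every $\rho\in\cS$ there is $\theta\in\Theta$ with $F(\theta)=\ell(\rho)$ and $|\nabla F(\theta)|\le CG(\rho)$.
\end{lemma}

\begin{proof}
Write the measure of Proposition~\ref{prop:compress} as $\mu=\sum_ja_j^2\delta_{x_j}$. Choose $z$ with $z_1z_2=0$ and $z_1^2-z_2^2=\ell(\rho)-\ell(\mu)$. Then $|z|\le CG(\rho)\le A$ and $F(\theta)=\ell(\rho)$. Moreover,
\[
\partial_{a_j}F=-2a_j\big(D_\mu(x_j)-1\big),\qquad\nabla_{x_j}F=-a_j^2\nabla D_\mu(x_j).
\]
Hence $|\nabla F(\theta)|^2\le4G(\mu)^2+4|z|^2\le CG(\rho)^2$.
\end{proof}

\section{Convergence theory}\label{sec:convergence}

From here on, constants may also depend on $N$ and $\kappa$ in case (F), but not on the data. In case (U) they may depend on $\nu$. The threshold $\eta_0$ remains that of Lemma~\ref{lem:step}.

\subsection{The slope of the loss on its level sets}

We call a set or function \emph{definable} if it is globally subanalytic. This class contains the restrictions of analytic functions to compact semialgebraic sets, and is closed under first-order definitions. We use its standard properties, all of which hold with parameters \citep{DM}: definable choice, $C^1$ cell decomposition, and a uniform bound on the number of connected components in a definable family. We also use the following theorem.

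\begin{fact}[Preparation theorem; \citealp{Par,LR,DS}]\label{fact:prep}
Let $v(\xi,y)$ be a definable real function on a subset of $\R^q\times\R$. Its domain can be partitioned into finitely many definable sets, on each of which
\[
v(\xi,y)=a(\xi)\,|y-b(\xi)|^r\,V(\xi,y),\qquad y\neq b(\xi),\qquad\tfrac12\le V\le2,
\]
for some $r\in\mathbb Q$ and definable functions $a,b,V$.
\end{fact}

The next lemma parametrizes the values of $F$ by length along a curve of minimal slope. This construction is due to \citet{Kurdyka}; see also \citet{DK}. Part (b) is what produces a polynomial rate. Since $\Theta$ is compact and connected, $F(\Theta)$ is a compact interval, and it has positive length because of the variables $z$.

\begin{lemma}\label{lem:slope}
There are constants $J,p,C$ such that the following objects exist: a number $Y\le C$, an increasing homeomorphism $S:[0,Y]\to F(\Theta)$, and a set $Z\subset[0,Y]$ of at most $J$ points containing $0$ and $Y$. Off $Z$, the map $S$ is $C^1$, and $v=S'$ satisfies:
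\begin{enumerate}
\item[(a)] $0<v(y)\le|\nabla F(\theta)|$ for every $\theta\in\Theta$ with $F(\theta)=S(y)$;
\item[(b)] $v(y')\le Cr^{-p}v(y)$ whenever $0<r\le1$ and $y,y'$ lie in the same component of $[0,Y]\setminus Z$, at distance at least $r$ from $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (F), let the parameter $\xi\in B_R^N$ be the data. In case (U) there is no parameter. For $s\in F(\Theta)$, choose a minimizer $\theta(s)$ of $|\nabla F|$ on $\{\theta\in\Theta:F(\theta)=s\}$, definably in $(\xi,s)$. By cell decomposition, after removing boundedly many points from $F(\Theta)$, we are left with open intervals on which $\theta$ is $C^1$ and each coordinate of $\theta'$ has constant sign or vanishes identically. Put
\[
\Phi(s)=\int_{\min F(\Theta)}^s\|\theta'(\sigma)\|_1\ud\sigma .
\]
On an interval with left endpoint $s_0$, the integral of $|\theta_i'|$ from $s_0$ to $s$ equals $|\theta_i(s)-\theta_i(s_0+)|$. Thus $\Phi$ is continuous, definable in $(\xi,s)$, and bounded uniformly in $\xi$. Differentiating $F(\theta(s))=s$ gives
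\[
1\le|\nabla F(\theta(s))|\,\Phi'(s).
\]
So $\Phi$ is strictly increasing, and $S=\Phi^{-1}$ satisfies (a) away from the images of the removed points. We put those images in $Z$, together with $0$ and $Y=\max\Phi$.

The function $v$ is definable in $(\xi,y)$, so Fact~\ref{fact:prep} applies. For fixed $\xi$, each set of the partition is a union of boundedly many points and intervals. Add these points and the endpoints of the intervals to $Z$, as well as all centers $b(\xi)$ that lie in $[0,Y]$. If $y,y'$ are as in (b), then the same formula for $v$ holds at both. Moreover $|y-b(\xi)|$ and $|y'-b(\xi)|$ are at least $r$ and differ by at most $Y$. Their ratio, in either order, is at most $1+Y/r$. As only finitely many exponents occur, (b) follows.
\end{proof}

Define the nonincreasing sequence $y_n=S^{-1}(\ell(\rho_n))$. This is possible by Lemma~\ref{lem:model}.

\begin{lemma}\label{lem:length}
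We have $v\le CG_n$ on $[y_{n+1},y_n]\setminus Z$, and
\[
\eta G_n\le C(y_n-y_{n+1}).
\]
In particular, $\sum_{n\ge0}\eta G_n\le C$.
\end{lemma}

\begin{proof}
Let $y\in[y_{n+1},y_n]\setminus Z$. The map $\tau\mapsto\ell(\rho_n^\tau)$ is continuous, so $S(y)=\ell(\rho_n^\tau)$ for some $\tau\in[0,\eta]$. Lemmas~\ref{lem:model}, \ref{lem:slope}(a) and \ref{lem:step} give $v(y)\le CG(\rho_n^\tau)\le CG_n$. Therefore
\[
\tfrac\eta2G_n^2\le\ell(\rho_n)-\ell(\rho_{n+1})=\int_{y_{n+1}}^{y_n}v\le CG_n(y_n-y_{n+1}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate} and Corollary \ref{cor:particles}}\label{sec:proof-rate}

A spread measure gives mass at least $e^{-\kappa}$ to $B_1$. Hence $\ell_N(\rho_0)\le L$ for a constant $L=L(d,R,\kappa)$, and all preceding results apply in case (F).

Fix $0<\eps\le1$, and set
\[
K=\lceil C_1/\eps\rceil,\qquad n_j=K^j\lceil1/(\eta\eps)\rceil,\qquad t_j=\eta n_j .
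\]
Then $1/\eps\le t_0\le2/\eps$ and $K\ge\max\{2,1/\eps\}$. Suppose that, for some integer $Q$,
\begin{equation}\label{eq:Q}
\Delta_{n_Q}\ge\eps\qquad\text{and}\qquad t_Q\le\Lambda/C_1 .
\end{equation}
We show that $Q$ is bounded by a constant that does not depend on $\eps$.

\paragraph{Step 1: each window covers an interval of length at least $c\eps$.}
For $0\le j\le Q$, let
\[
\lambda_j=\sum_{l=n_j}^{n_{j+1}-1}\eta G_l,\qquad I_j=[y_{n_{j+1}},y_{n_j}] .
\]
Lemmas~\ref{lem:window} and \ref{lem:length} give
\begin{equation}\label{eq:lambda}
c_1\eps\le\lambda_j\le C|I_j|\le C .
\end{equation}
The intervals $I_j$ are consecutive and have disjoint interiors.

\paragraph{Step 2: the size of $v$ on $I_j$.}
Let $j<Q$. Some step $l\in[n_j,n_{j+1})$ satisfies $G_l\le\lambda_j/(t_{j+1}-t_j)\le C/t_j$. We have $G_l>0$, since otherwise the iterates would be constant from step $l$ on, contradicting $\lambda_{j+1}>0$. Thus $y_{l+1}<y_l$, and Lemma~\ref{lem:length} provides a point $y\in I_j\setminus Z$ with
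\begin{equation}\label{eq:upper}
v(y)\le C/t_j .
\end{equation}
On the other hand, for $i\le Q$, the descent inequality and the Cauchy-Schwarz inequality give
\[
\int_{I_i}v=\ell(\rho_{n_i})-\ell(\rho_{n_{i+1}})\ge\frac12\sum_{l=n_i}^{n_{i+1}-1}\eta G_l^2\ge\frac{\lambda_i^2}{2t_{i+1}} .
\]
By \eqref{eq:lambda}, some point $y'\in I_i\setminus Z$ therefore satisfies
\begin{equation}\label{eq:lower}
v(y')\ge c\eps^2/t_{i+1} .
\end{equation}

\paragraph{Step 3: counting the windows.}
Suppose that $1\le i\le j<Q$ and that none of $I_{i-1},\ldots,I_{j+1}$ meets $Z$. The points in \eqref{eq:upper} and \eqref{eq:lower} then lie in one component of $[0,Y]\setminus Z$. They are at distance at least $c\eps$ from $Z$, because $I_{i-1}$ and $I_{j+1}$ have length at least $c\eps$. Lemma~\ref{lem:slope}(b) yields
\[
K^{j-i-1}=\frac{t_j}{t_{i+1}}\le C\eps^{-p-2}.
\]
Since $K\ge\max\{2,1/\eps\}$, this bounds $j-i$ by a constant. Each point of $Z$ lies in at most two of $I_0,\ldots,I_Q$. The other intervals thus form at most $2J+1$ runs of consecutive indices, each of bounded length. It follows that \eqref{eq:Q} forces $Q<Q_0$ for a constant integer $Q_0$.

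\paragraph{Step 4: conclusion.}
There is a constant $C_3$ such that $C_1t_{Q_0}\le(C_3/\eps)^{Q_0+1}$. By Step~3 and monotonicity, $\Delta_n<\eps$ whenever
\[
\min\{\eta n,\Lambda\}\ge(C_3/\eps)^{Q_0+1}.
\]
Take $\alpha=1/(Q_0+1)$ and $\eps=C_3\min\{\eta n,\Lambda\}^{-\alpha}$. If $\eps\le1$, we obtain $\Delta_n\le\eps$. Otherwise $\Delta_n\le L\le L\eps$. This proves Theorem~\ref{thm:rate}.\qed

\paragraph{Proof of Corollary \ref{cor:particles}.}
If $s\ge1$ and $|x|^2\le s$, the standard Gaussian density is at least $(2\pi)^{-d/2}e^{-2s}$ on $B(x,e^{-s})$. So this Gaussian is $(\kappa,\infty)$-spread with $\kappa=\kappa_d$. Put $\Lambda=(\log m)/(6\kappa)$. We may assume that $\Lambda\ge1$, by enlarging $C$.

For each integer $1\le j\le3\Lambda$, take an $e^{-j}$-net of $B_{\sqrt j}$ with at most $(3\sqrt je^j)^d$ points. Each ball of radius $e^{-j}$ about a net point has Gaussian mass at least $e^{-\kappa j}\ge m^{-1/2}$. By Chernoff's bound, its $\rho_0$-mass is at least $e^{-\kappa j}/2$, except with probability $e^{-\sqrt m/8}$. There are polynomially many balls in $m$. So all these bounds hold with probability at least $1-Ce^{-\sqrt m/16}$.

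If $1\le s\le\Lambda$ and $|x|^2\le s$, then $B(x,e^{-s})$ contains one of these balls with $j=\lceil s\rceil+1\le3s$. Hence $\rho_0$ is $(3\kappa+1,\Lambda)$-spread, and Theorem~\ref{thm:rate} applies.\qed

\subsection{Proof of Theorems \ref{thm:line} and \ref{thm:exact}}\label{sec:proof-line}

Choose $L$ with $\min_{B_R}f_\pi>e^{-L}$. The set $U_0=\{\rho:\min_{B_R}f_\rho>e^{-L}\}$ is a weak neighborhood of $\pi$, and $U_0\subset\cS$ for every $\nu\in\cP(B_R)$. Let $\eta_0$ be the threshold of Lemma~\ref{lem:step} for this $L$.

\paragraph{Part 1: convergence and optimality.}
Assume (F) or (U), and let $\rho_0\in U_0$. Lemmas~\ref{lem:step} and \ref{lem:length} give $\sum_n\BL(\rho_{n+1},\rho_n)<\infty$ and $G_n\to0$. Thus $\rho_n$ converges weakly to some $\rho_\infty\in\cS$, with $G(\rho_\infty)=0$ by Lemma~\ref{lem:cont}. (In case (F), this is the convergence proved by \citet{Wang}.)

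Now let $\rho_0=\pi$, and suppose that $\Delta_n\ge\eps$ for all $n$, with $0<\eps\le1$. Choose $n$ with $\sum_{l\ge n}\eta G_l\le c_1\eps$. Letting $n'\to\infty$ in Lemma~\ref{lem:escape} shows that $\rho_n$ gives no mass to a ball of positive radius. This contradicts Lemma~\ref{lem:mass} and the full support of $\pi$. Hence $\Delta_n\to0$, and $\rho_\infty$ is a minimizer.

The gradient inequality of \citet{Loj} and compactness of $\Theta$ provide $\beta\in(1/2,1)$ such that $|F-\ell_\nu^\star|^\beta\le C|\nabla F|$ at all points of $\Theta$ where $|F-\ell_\nu^\star|$ is small enough. By Lemmas~\ref{lem:model} and \ref{lem:step},
\[
\Delta_{n+1}\le\Delta_n-c\eta\Delta_n^{2\beta}\qquad\text{for all large }n .
\]
So $\Delta_n^{1-2\beta}$ eventually increases by at least $c\eta(2\beta-1)$ per step, unless $\Delta_n$ reaches zero. This gives $\Delta_n=O(n^{-1/(2\beta-1)})$. As $2\beta-1<1$, the first part of Theorem~\ref{thm:line} follows.

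\paragraph{Part 2: uniformity over $\nu$.}
Let $d=1$ and $\eps>0$. For each $\nu\in\cP([-R,R])$, Part~1 gives an integer $n_\nu$ such that $\Delta_{n_\nu}<\eps$ when $\rho_0=\pi$. By Lemma~\ref{lem:cont}, this inequality persists on a product neighborhood $V_\nu\times U_\nu$ of $(\nu,\pi)$, with $U_\nu\subset U_0$. Finitely many of the $V_\nu$ cover the compact space $\cP([-R,R])$. Let $n_\eps$ be the largest of the corresponding $n_\nu$, and let $U_\eps$ be the intersection of the corresponding $U_\nu$. Monotonicity of $\Delta_n$ completes the proof of Theorem~\ref{thm:line}.

\paragraph{Part 3: exact convergence.}
If $\rho\in\cS$ and $G(\rho)=0$, then Lemmas~\ref{lem:model} and \ref{lem:slope}(a) show that $\ell(\rho)\in S(Z)$, which is a finite set. So there is $\gamma>0$ such that every $\rho\in\cS$ with $G(\rho)=0$ and $\ell(\rho)<\ell_\nu^\star+\gamma$ is a minimizer.

By Part~1, $\Delta_n<\gamma$ for some $n$ when $\rho_0=\pi$. By Lemma~\ref{lem:cont}, the same holds for all $\rho_0$ in a neighborhood $U\subset U_0$ of $\pi$. For such $\rho_0$, the limit $\rho_\infty$ has $G(\rho_\infty)=0$ and gap less than $\gamma$, so it is a minimizer. The last assertion of Theorem~\ref{thm:exact} holds because empirical measures converge weakly almost surely.\qed

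\subsection{Proof of Remark \ref{rem:sharp}}\label{sec:proof-remark}

Let $d=1$. For $\nu=\frac12(\delta_{-2}+\delta_2)$, we have $D_{\delta_0}(x)=e^{-x^2/2}\cosh(2x)$. Thus $\delta_0$ is a fixed point of \eqref{eq:WFR}. It is not a minimizer, since $D_{\delta_0}(1)>1$ means that moving a little mass to $1$ decreases the loss. By Lemma~\ref{lem:cont}, the fully supported initializations $(1-\zeta)\delta_0+\zeta\mathcal N(0,1)$ keep at least half of its gap for arbitrarily many iterations as $\zeta\to0$.

Next let $\nu=\frac12(\delta_{-1}+\delta_1)$ and $\rho_0=\mathcal N(0,1)$. Put $h(x)=e^{-x^2/2}\cosh x\le1$. All iterates are symmetric, and for symmetric $\rho$ we have $D_\rho=h/\int h\ud\rho$. By \eqref{eq:gap}, $\delta_0$ is a minimizer, and so
\[
\Delta_n=-\log\int h\ud\rho_n\ge\int(1-h)\ud\rho_n .
\]
On $(0,1]$ we have $-h'(x)=(x-\tanh x)h(x)\asymp x^3$ and $1-h(x)\asymp x^4$. A trajectory $x_{n+1}=T_n(x_n)$ started in $[1/2,1]$ satisfies $x_n/2\le x_{n+1}\le x_n$, by the Hessian bound, and $x_n-x_{n+1}\asymp\eta x_n^3$. Hence $x_n\asymp(1+\eta n)^{-1/2}$. Its reweighting factors are at least $1-\eta(1-h(x_n))$, and their product is bounded below because $\sum_n\eta x_n^4\le C$. Therefore $\Delta_n\ge c(1+\eta n)^{-2}$.\qed

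\end{document}
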